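\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\les}{\lesssim}

\numberwithin{equation}{section}

\begin{document}

\title[NLS with limit periodic data: a short proof]
{A short proof of global existence for the defocusing
nonlinear Schr\"odinger equations with limit periodic data}
\author{Claude}
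\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Oh's theorem on global solutions to the
defocusing nonlinear Schr\"odinger equations on the line with limit
periodic initial data. Existence, limit periodicity and continuous
dependence all follow from one Gronwall estimate on a long torus.
The proof needs a slower rate of periodic approximation than the
original one. It also gives uniqueness in the full class
$C(\R;S^{1,2}(\R))$, which Oh's paper left open.
\end{abstract}

\maketitle

\section{Introduction}\label{SEC:1}

This note concerns the defocusing nonlinear Schr\"odinger equations (NLS)
\begin{equation}\label{NLS}
\begin{cases}
i\dt u+\dx^2u=\N(u):=|u|^{2k}u,\\
u|_{t=0}=f,
\end{cases}
\qquad (t,x)\in\R\times\R,
\end{equation}
where $k\in\mathbb N$. By a solution we mean a function
$u\in C(\R;L^\infty(\R))$ with $u(0)=f$ that satisfies the equation in
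the sense of distributions. If $f$ has period $L$, the problem can be
posed on $\T_L=\R/L\Z$, where $H^1$-solutions are controlled for all
time by two conserved quantities:
\begin{align*}
\text{Hamiltonian: }&\ H[u]=\frac12\int_{\T_L}|\dx u|^2\,dx
 +\frac1{2k+2}\int_{\T_L}|u|^{2k+2}\,dx,\\
\text{Mass: }&\ Q[u]=\int_{\T_L}|u|^2\,dx.
\end{align*}
This control is lost when $f$ neither decays nor has a period.
Oh \cite{OhLP} nevertheless constructed global solutions, for every $k$,
from data that are approximated fast enough by periodic functions.
Our purpose is to give a simpler proof of his theorem.

Subsection \ref{SUBSEC:AP} fixes notation and reviews earlier work.
In Subsection \ref{SUBSEC:LP} we state the theorem and compare the two
proofs.

\subsection{Almost periodic functions}\label{SUBSEC:AP}

The algebra $AP(\R)$ of almost periodic functions in the sense of Bohr is
the closed linear span of $\{e^{2\pi i\xi x}\}_{\xi\in\R}$ in
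$L^\infty(\R)$. Each $f\in AP(\R)$ has a mean value and Fourier
coefficients,
\[
M(f)=\lim_{R\to\infty}\frac1{2R}\int_{-R}^Rf\,dx,
\qquad \ft f(\xi)=M(fe^{-2\pi i\xi x}).
\]
The numbers $\xi$ with $\ft f(\xi)\ne0$ are the frequencies of $f$.
The quantity $\|f\|_{\LL^2}=M(|f|^2)^{1/2}$ is a norm on $AP(\R)$, and
Parseval's identity reads $\|f\|_{\LL^2}^2=\sum_\xi|\ft f(\xi)|^2$;
see \cite{B}. For a countable subgroup $\Gamma\subset\R$, let
$\A_\Gamma(\R)$ be the Banach algebra of those $f\in AP(\R)$ with
frequencies in $\Gamma$ and $\|f\|_{\A}:=\sum_\xi|\ft f(\xi)|<\infty$.

The basic reference for periodic data is Bourgain \cite{BO}. Local
well-posedness of \eqref{NLS} in $\A_\Gamma(\R)$ is due to Oh
\cite{OhAP}. Most global results for almost periodic data rest on
complete integrability. Egorova \cite{E} treated rapidly approximable
limit periodic data for KdV, and Boutet de Monvel--Egorova \cite{BE} did
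so for the cubic NLS ($k=1$). For the latter equation,
Fillman--Li--Luki\'c--Zhou \cite{FLLZ} treated small analytic
quasi-periodic data with Diophantine frequencies. Recently,
Kotani--Wang--Xu--Zhang \cite{KWXZ} constructed global solutions of the
cubic NLS for all data in $W^{5,\infty}(\R)$, and Klaus \cite{Klaus}
proved global well-posedness in the modulation space $M^{\infty,1}(\R)$,
which contains $\A_\Gamma(\R)$. These methods do not apply when $k\ge2$.
In that case we know of no proof of Oh's theorem other than the one in
\cite{OhLP}.

\subsection{Limit periodic functions and the main result}\label{SUBSEC:LP}

A uniform limit of continuous periodic functions is called limit
periodic. Such functions are exactly the members of the following
classes \cite{B}.

\begin{definition}\label{DEF:LP}
For $\omega\in\R\setminus\{0\}$, let $LP_\omega(\R)$ be the set of
$f\in AP(\R)$ whose frequencies lie in $\omega\mathbb Q$. Put
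\[
L_j=j!/|\omega|,\qquad j\in\mathbb N.
\]
The \emph{periodization} $f_j$ of $f\in LP_\omega(\R)$ is the continuous
$L_j$-periodic function with $\ft{f_j}=\ft f$ on $L_j^{-1}\Z$.
\end{definition}

Regularity is measured in the Banach space $S^{1,2}(\R)$ of uniformly
local $H^1$-functions, with norm
\[
\|f\|_{S^{1,2}}=\sup_{y\in\R}
\bigg(\int_y^{y+1}|f|^2+|\dx f|^2\,dx\bigg)^{1/2}.
\]

\begin{theorem}\label{THM:1}
Let $k\in\mathbb N$, $\omega\in\R\setminus\{0\}$ and $\eps,B>0$.

\smallskip\noindent
\textup{(i)} Let $f\in LP_\omega(\R)\cap S^{1,2}(\R)$ satisfy
\begin{equation}\label{rate}
\|f_j-f\|_{S^{1,2}}\le B\exp\big(-L_{j+1}^{k+\eps}\big)
\end{equation}
for all large $j$. Then \eqref{NLS} has exactly one solution $u$ in
$C(\R;S^{1,2}(\R))$, and $u(t)\in LP_\omega(\R)$ for every $t\in\R$.

\smallskip\noindent
\textup{(ii)} For $J\in\mathbb N$ and $K>0$, let $\B^\omega(J,K)$ be the
set of $f\in LP_\omega(\R)$ such that $\|f\|_{S^{1,2}}\le K$ and
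\eqref{rate} holds for all $j\ge J$, equipped with the
$S^{1,2}$-distance. For every $T>0$, the map $f\mapsto u$ is uniformly
continuous from $\B^\omega(J,K)$ to $C([-T,T];S^{1,2}(\R))$.
\end{theorem}

\begin{remark}
Theorem \ref{THM:1} contains \cite[Theorem 1.9]{OhLP}. The hypothesis
there has the exponent $2k+\eps$, so it is \eqref{rate} with $\eps$
replaced by $k+\eps$. As in that paper, $\eps$ and $B$ are held fixed in
the definition of $\B^\omega(J,K)$. Appendix \ref{SEC:A} lowers the
exponent further.

The uniqueness proved in \cite{OhLP} is in $C(\R;\A_\Gamma(\R))$, with
$\Gamma$ generated by the frequencies of $f$. Uniqueness in
$C(\R;S^{1,2}(\R))$ is left open in \cite[Remark 1.10]{OhLP}. Our proof
does not pass through $\A_\Gamma(\R)$, but we recover Oh's form of
uniqueness as well in Remark \ref{REM:A}.
\end{remark}

\begin{remark}
The plan of comparing the solutions with data $f_j$ and $f_{j+1}$ by
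means of the periodic conservation laws is Oh's, and periodic
approximation already appears in \cite{E,BE}. We simplify its execution
in three ways.

First, we do not rescale to the unit torus. The space $H^1(\T_L)$ is an
algebra uniformly in $L\ge1$, so Gronwall's inequality applies directly.
This replaces the two rescalings, the Gagliardo--Nirenberg inequality
and the iterated local theory of \cite{OhLP}. It also explains the
better exponent: Sobolev's inequality on $\T_L$ bounds the amplitude of a
solution by $O(L^{1/2})$, while the same inequality on the unit torus,
scaled back, gives only $O(L)$.

Second, the approximations converge in $S^{1,2}$, uniformly over
$\B^\omega(J,K)$. Every assertion except uniqueness can be read off from
this convergence.

Third, we prove uniqueness by a cutoff in space. In \cite{OhLP} one
periodizes the solution by averaging, uses weak convergence to place it
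in $\A_\Gamma(\R)$, and then appeals to \cite{OhAP}. None of these steps
is needed here. Slowly varying weights are a familiar device for
non-decaying solutions; see Dodson--Soffer--Spencer \cite{DSS} and, for
uniqueness, Chapouto--Killip--Vi\c san \cite{CKV}. Closely related
uniqueness and local stability statements for classical solutions of the
cubic NLS are given in \cite{KWXZ}.
\end{remark}

\section{Sobolev spaces on a long torus and stability of periodic solutions}
\label{SEC:2}

Let $L\ge1$. We identify functions on $\T_L$ with $L$-periodic functions
on $\R$ and set $\|g\|_{H^1(\T_L)}^2=\int_0^L|g|^2+|\dx g|^2\,dx$. Then
\begin{equation}\label{norms}
\|g\|_{L^\infty}\le\sqrt2\,\|g\|_{S^{1,2}},
\qquad
\|g\|_{S^{1,2}}\le\|g\|_{H^1(\T_L)}\le\sqrt{2L}\,\|g\|_{S^{1,2}}.
\end{equation}
The first inequality holds on all of $S^{1,2}(\R)$, because
$|g(y)|\le\int_y^{y+1}|g|+|\dx g|\,dx$. The other two hold because a unit
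interval fits into a period, and a period is covered by at most $2L$
unit intervals. By the Leibniz rule and \eqref{norms},
\begin{equation}\label{alg}
\begin{split}
\|gh\|_{H^1(\T_L)}
&\le\|g\|_{L^\infty}\|h\|_{H^1(\T_L)}+\|h\|_{L^\infty}\|g\|_{H^1(\T_L)}\\
&\le3\|g\|_{H^1(\T_L)}\|h\|_{H^1(\T_L)}.
\end{split}
\end{equation}

We quote a single fact about NLS, which is classical and is also the
starting point of \cite{OhLP}; see \cite{BO}. \emph{For every
$g\in H^1(\T_L)$ there is a unique $u\in C(\R;H^1(\T_L))$ with
\begin{equation}\label{duhamel}
u(t)=e^{it\dx^2}g-i\int_0^te^{i(t-s)\dx^2}\N(u(s))\,ds,
\end{equation}
and $H[u(t)]$ and $Q[u(t)]$ are independent of $t$.} (The local solution
comes from \eqref{alg} by contraction, and the conservation laws continue
it.) This $u$ solves \eqref{NLS} on the line; we call it the periodic
solution with data $g$. From now on we write
\[
\|u\|_T=\sup_{|t|\le T}\|u(t)\|_{S^{1,2}}.
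\]

\begin{lemma}\label{LEM:stab}
Let $L,T\ge1$. Let $u,v$ be the periodic solutions with data
$g,h\in H^1(\T_L)$, where $\|g\|_{S^{1,2}},\|h\|_{S^{1,2}}\le K$. Then
\[
\|u-v\|_T\le e^{CTL^k}\|g-h\|_{S^{1,2}},
\]
where $C$ depends only on $k$ and $K$.
\end{lemma}

\begin{proof}
All constants below depend only on $k$ and $K$. The conservation laws and
\eqref{norms} give
\begin{equation}\label{energy}
\|u(t)\|_{H^1(\T_L)}^2\le Q[g]+2H[g]\le2K^2L+(2K^2)^{k+1}L,
\end{equation}
and likewise for $v$. Change the $2k+1$ factors of
$\N(u)=u^{k+1}\bar u^k$ from $u$ to $v$ one at a time. By \eqref{alg} and
\eqref{energy}, this yields
\[
\|\N(u)-\N(v)\|_{H^1(\T_L)}\le C_1L^k\|u-v\|_{H^1(\T_L)}
\]
at each time. Since $e^{it\dx^2}$ is unitary on $H^1(\T_L)$, it follows
from \eqref{duhamel} and Gronwall's inequality that
\[
\|u(t)-v(t)\|_{H^1(\T_L)}\le e^{C_1|t|L^k}\|g-h\|_{H^1(\T_L)}.
\]
Passing to $S^{1,2}$-norms by \eqref{norms} costs a factor
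$\sqrt{2L}\le e^{TL^k}$.
\end{proof}

\section{Global existence}\label{SEC:3}

We now prove Theorem \ref{THM:1}. Every $f$ as in (i) belongs to some
$\B^\omega(J,K)$, so we fix $J$ and $K$ and work on this set. Increasing
$J$ only enlarges the set, so we may assume $L_J\ge1$. Given $T\ge1$, put
\[
\delta_j=B\exp\big(-L_{j+1}^{k+\eps}\big),\qquad
\Lambda_j=\exp\big(CTL_{j+1}^k\big),\qquad
\rho_j=\sum_{m\ge j}\Lambda_m\delta_m,
\]
where $C$ is the constant of Lemma \ref{LEM:stab} for data of size $K+B$.
For large $m$ we have $\Lambda_m\delta_m\le B\exp(-L_{m+1}^k)$. Hence the
series converges and $\rho_j\to0$.

\medskip\noindent
$\bullet$ \textbf{Existence.}
Let $f\in\B^\omega(J,K)$. For $j\ge J$, let $u_j$ be the periodic
solution with data $f_j$. The functions $f_j$ and $f_{j+1}$ share the
period $L_{j+1}$. In $S^{1,2}$ they have norm at most $K+B$ and differ by
at most $2\delta_j$. Lemma \ref{LEM:stab} therefore gives
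\begin{equation}\label{step}
\|u_{j+1}-u_j\|_T\le2\Lambda_j\delta_j.
\end{equation}
As $T$ is arbitrary, $u_j$ converges locally uniformly in time to some
$u\in C(\R;S^{1,2}(\R))$, with $u(0)=f$ and
\begin{equation}\label{tail}
\|u-u_j\|_T\le2\rho_j.
\end{equation}
By \eqref{norms} the convergence is uniform on $[-T,T]\times\R$, so $u$
solves \eqref{NLS}. For the same reason $u(t)$ is limit periodic, and
$\ft u(t,\xi)=\lim_j\ft{u_j}(t,\xi)=0$ for $\xi\notin\omega\mathbb Q$.
Thus $u(t)\in LP_\omega(\R)$.

\medskip\noindent
$\bullet$ \textbf{Uniqueness.}
Let $u,v\in C(\R;S^{1,2}(\R))$ be any two solutions with the same data,
and let $w=u-v$. Fix $0\le\chi\in C_c^\infty((-2,2))$ with $\chi=1$ on
$[-1,1]$, and set $\chi_R(x)=\chi(x/R)$ for $R\ge1$. The function
$z=\chi_Rw\in C(\R;H^1(\R))$ vanishes at $t=0$ and satisfies
\[
i\dt z+\dx^2z=F:=\chi_R\big(\N(u)-\N(v)\big)+2\chi_R'\dx w+\chi_R''w,
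\]
with $F\in C(\R;L^2(\R))$. Let $|t|\le T$. Since $u$ and $v$ are bounded,
the first term of $F$ is pointwise $O(|z|)$. The other two terms carry a
factor $R^{-1}$, whereas $\|w(t)\|_{H^1(-2R,2R)}\le\sqrt{5R}\,\|w\|_T$.
Hence
\[
\|F(t)\|_{L^2(\R)}\le C_2\|z(t)\|_{L^2(\R)}+C_2R^{-1/2},
\]
with $C_2$ independent of $R$. Duhamel's formula in $L^2(\R)$ and
Gronwall's inequality now give
\[
\|w(t)\|_{L^2(-R,R)}\le\|z(t)\|_{L^2(\R)}\le e^{C_2T}R^{-1/2}.
\]
Letting $R\to\infty$ shows that $w=0$. This completes the proof of (i).

\medskip\noindent
$\bullet$ \textbf{Continuous dependence.}
Let $u,\wt u$ be the solutions with data $f,\wt f\in\B^\omega(J,K)$. For
each $j\ge J$, \eqref{tail} and Lemma \ref{LEM:stab} yield
\[
\|u-\wt u\|_T
\le4\rho_j+\Lambda_j\|f_j-\wt f_j\|_{S^{1,2}}
\le6\rho_j+\Lambda_j\|f-\wt f\|_{S^{1,2}}.
\]
The numbers $\rho_j$ and $\Lambda_j$ do not depend on $f$ or $\wt f$, and
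$\rho_j\to0$. This proves (ii). \qed

\begin{remark}\label{REM:A}
Let $\Gamma$ be the group generated by the frequencies of $f$. We check
that $u$ is also the unique solution in $C(\R;\A_\Gamma(\R))$, as
asserted in \cite[Remark 1.10]{OhLP}.

By uniqueness, $u_j(t)$ has every period that $f_j$ has. Its frequencies
therefore lie in the cyclic group generated by those of $f_j$, which is
contained in $\Gamma$. For $g\in H^1(\T_L)$ with $L\ge1$, the
Cauchy--Schwarz inequality and \eqref{norms} give
\[
\|g\|_{\A}\le
\bigg(\frac1L\sum_{n\in\Z}\frac1{1+(2\pi n/L)^2}\bigg)^{1/2}
\|g\|_{H^1(\T_L)}
\le\sqrt{3L}\,\|g\|_{S^{1,2}}.
\]
The bounds \eqref{step} remain summable after multiplication by
$\sqrt{3L_{j+1}}$, so $u\in C(\R;\A_\Gamma(\R))$.

Uniqueness holds even in $C(\R;AP(\R))$. Let $v$ be a solution in this
class with data $f$, and put $w=u-v$ and $G=\N(u)-\N(v)$. For
$g\in AP(\R)$ we have $R^{-1}\int\chi_Rg\,dx\to M(g)\int\chi\,dx$ as
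$R\to\infty$; this is clear for exponentials and follows in general by
density. Testing the equation for $w$ against
$R^{-1}\chi_Re^{-2\pi i\xi x}$ thus gives, in the limit,
$(i\dt-4\pi^2\xi^2)\ft w(t,\xi)=\ft G(t,\xi)$. Hence
$|\ft w(t,\xi)|\le\int_0^t|\ft G(s,\xi)|\,ds$ for $0\le t\le T$. By
Minkowski's inequality and Parseval's identity,
\[
\|w(t)\|_{\LL^2}\le\int_0^t\|G(s)\|_{\LL^2}\,ds
\le C_3\int_0^t\|w(s)\|_{\LL^2}\,ds.
\]
So $w=0$ for $t\ge0$, and negative times are handled in the same way.
\end{remark}

\appendix

\section{On the exponent in \eqref{rate}}\label{SEC:A}

This appendix is not needed for Theorem \ref{THM:1}. The bound
\eqref{energy} discards the potential energy at time $t$. Keeping it
leads to an exponent that stays below $2$ for all $k$.

\begin{proposition}
Let $\theta=\frac{2k}{k+2}$. Lemma \ref{LEM:stab} holds with $L^\theta$
in place of $L^k$, and Theorem \ref{THM:1} holds with $\theta+\eps$ in
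place of $k+\eps$ in \eqref{rate}.
\end{proposition}

\begin{proof}
Only the lemma requires an argument, since Section \ref{SEC:3} then
applies with the new exponent. Norms are taken on $\T_L$, and implicit
constants depend on $k$ and $K$. We have
$\min_x|u(t,x)|^2\le Q[g]/L\les1$. Integrating $\dx|u|^{k+2}$ from a
point where the minimum is attained, we find
\[
\|u(t)\|_{L^\infty}^{k+2}
\les1+\|u(t)\|_{L^{2k+2}}^{k+1}\|\dx u(t)\|_{L^2}
\les1+H[g]\les L.
\]
The same holds for $v$. Therefore $w=u-v$ satisfies the pointwise bounds
\begin{equation}\label{ptwise}
\begin{split}
|\N(u)-\N(v)|&\les L^\theta|w|,\\
\big|\dx\big(\N(u)-\N(v)\big)\big|
&\les L^\theta\big(|\dx w|+|\dx v|\,|w|\big).
\end{split}
\end{equation}
Consider the norm $\|w\|_*=L\|w\|_{L^2}+\|\dx w\|_{L^2}$, which
$e^{it\dx^2}$ preserves. Integrating $\dx|w|^2$ from a minimum of $|w|$
gives
\begin{equation}\label{agmon}
\|w\|_{L^\infty}^2\le L^{-1}\|w\|_{L^2}^2+2\|w\|_{L^2}\|\dx w\|_{L^2}
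\le L^{-1}\|w\|_*^2.
\end{equation}
Since $\|\dx v\|_{L^2}\les L^{1/2}$ by \eqref{energy}, it follows from
\eqref{ptwise} and \eqref{agmon} that
$\|\N(u)-\N(v)\|_*\les L^\theta\|w\|_*$. By \eqref{duhamel} and
Gronwall's inequality, $\|w(t)\|_*\le e^{C|t|L^\theta}\|w(0)\|_*$.
Finally,
$\|w\|_{S^{1,2}}\le\|w\|_*\le(2L)^{3/2}\|w\|_{S^{1,2}}$, and the factor
$(2L)^{3/2}$ is absorbed into $e^{CTL^\theta}$ by enlarging $C$.
\end{proof}

\end{document}
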